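\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vs}{V^{\#}_{1,7}}

\title{Coxeter-Dynkin diagrams of surface singularities and spherical objects on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
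\maketitle

\begin{abstract}
We determine all isolated singularities of surfaces in $\CC^3$ whose Coxeter-Dynkin diagrams are realized by spherical objects on a projective K3 surface. With one sporadic exception, they are those whose Milnor lattice has at most $2$ positive and at most $20$ negative squares. We also determine when the Mukai vectors can be linearly independent. In particular, a theorem of Ebeling and Ploog on $20$ classes of bimodal singularities extends to the eight bimodal series exactly up to Milnor number $22$. It extends to all bimodal singularities if the surface may have a simple elliptic point.
\end{abstract}

\section*{Introduction}
Let $f(x,y,z)$ be a holomorphic function germ with an isolated critical point. Its Milnor lattice $L$ has rank $\mu$ and signature $(\mu_+,\mu_0,\mu_-)$, and a Coxeter-Dynkin diagram of $f$ records the Gram matrix of a distinguished basis of vanishing cycles. Mirror symmetry suggests looking for the same matrix among spherical objects on a K3 surface $X$, with the negative Euler form in place of the intersection form. We call such a collection of objects a \emph{realization} of the diagram.

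Ebeling and Ploog found realizations for the 14 exceptional unimodal singularities in \cite{EP1}. In \cite{EP2}, they did so for the 20 bimodal classes which contain invertible polynomials. Their objects generate a triangulated category $\calT$ whose Grothendieck group is the Milnor lattice, embedded in $H^*(X,\ZZ)$. Kobayashi, Mase and Ueda \cite{KMU} obtained a collection which split-generates $D^b(X)$ in the unimodal case. Mase and Ueda \cite{MU} deduced the existence of realizations from the homological mirror symmetry conjecture for invertible polynomials. In all these papers, $X$ comes from a compactification of a dual weighted homogeneous singularity. The method does not reach the higher members of the bimodal series, and it gives no converse.

Here we treat arbitrary $f$. We shall prove (Theorem~\ref{main}) that a realization on a projective K3 surface exists if and only if
\[ \mu_+\le 2,\qquad \mu_-\le 20,\qquad f \text{ is not of type } \Vs. \]
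The exception is the class of $yz^2+y^4+x^3y+x^6z$. A realization with linearly independent Mukai vectors, and hence with $K(\calT)\cong L$, exists if and only if
\[ \mu_++\mu_0\le 2,\qquad \mu_-+\mu_0\le 20,\qquad f \text{ is not of type } \Vs \text{ or } T_{2,10,10}. \]
The special role of the triple $(2,10,10)$ is known from the work of Looijenga and Pinkham on smoothings of triangle singularities \cite{P}.

For bimodal singularities both conditions say $\mu\le22$, which adds 59 classes to the 20 of \cite{EP2}. For all 79 we can take $\calT$ to be generated by $\calO_X$ and line bundles on smooth rational curves, and to split-generate $D^b(X)$ (Theorem~\ref{bimodal}). The bound $20$ and both exceptions disappear on normal surfaces with trivial dualizing sheaf (Theorem~\ref{singular}), so that every bimodal singularity is covered there. As in \cite{EP2}, the statements concern Euler forms and not Floer complexes. Our K3 surfaces are obtained from their periods and not from equations.

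\section{Milnor lattices and spherical objects}
Lattices are even, root lattices are negative definite, and $U$ is the hyperbolic plane. Embeddings need not be primitive. A \emph{root} $\delta$ has $\la\delta,\delta\ra=-2$ and defines the reflection $s_\delta(y)=y+\la y,\delta\ra\delta$. A \emph{move} on a basis of roots replaces one member $\delta$ by $\pm\gamma\delta$, where $\gamma$ is a product of reflections in the other members. Two bases are \emph{equivalent} if they are related by moves and permutations. Equivalent bases generate the same reflection group.

We use the following classical facts; see \cite{A,E2,E3}. All distinguished bases of $f$ are equivalent, and their members are conjugate under the monodromy group. If $f$ deforms to $f'$, then a distinguished basis of $f'$ extends to one of $f$.

Consider the tree with a central vertex $\alpha$ and three arms of $p-1$, $q-1$, $r-1$ further vertices. The diagram $T(p,q,r)$ arises by adding a vertex $\alpha'$ with $\la\alpha,\alpha'\ra=-2$ which is joined to the three neighbours of $\alpha$. The diagram $\widehat T(p,q,r)$ has one more vertex, joined only to $\alpha'$ by a simple edge. The simple elliptic and cusp singularities $T_{p,q,r}$ have the diagram $T(p,q,r)$. Their signatures are $(0,2,\mu-2)$ with $\mu\le 10$ and $(1,1,\mu-2)$ respectively. Every other non-simple singularity deforms to $Q_{10}$, $Z_{11}$ or $E_{12}$. These have the diagrams
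\begin{equation}\label{three}
\widehat T(3,3,4),\qquad \widehat T(2,4,5),\qquad \widehat T(2,3,7).
\end{equation}

For a lattice $N$, let $\widetilde N=\ZZ\oplus N\oplus\ZZ\cong U\oplus N$ carry the form
\[ \la (r,D,s),(r',D',s')\ra=D\cdot D'-rs'-r's. \]
For a projective K3 surface $X$, the choice $N=\Pic X$ gives the lattice $\calN(X)$ of Mukai vectors, and $\la v(S),v(S')\ra=-\chi(S,S')$. It has signature $(2,\rho)$ with $\rho\le20$ and lies in the unimodular lattice $H^*(X,\ZZ)$ of signature $(4,20)$. The line bundle $\calO(D)$ has the Mukai vector $v_D:=(1,D,D^2/2+1)$.

A \emph{realization} of a basis of roots $(\delta_i)$ of $L$ is a collection of spherical objects $S_i\in D^b(X)$ with $-\chi(S_i,S_j)=\la\delta_i,\delta_j\ra$. It is \emph{faithful} if the $v(S_i)$ are linearly independent, which is automatic for non-degenerate $L$. Let $\calT$ be the category \emph{generated} by the $S_i$, that is, the smallest strictly full triangulated subcategory containing them. For a faithful realization the classes $[S_i]$ form a basis of $K(\calT)$, so that $(K(\calT),-\chi)\cong L$.

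\begin{lemma}\label{moves}
Given a realization of a basis, every equivalent basis has a realization which generates the same category. If the first is faithful, then so is the second.
\end{lemma}

\begin{proof}
A change of sign is lifted by a shift. The move $\delta_j\mapsto s_{\delta_i}\delta_j$ is lifted by the spherical twist $S_j\mapsto\TTT_{S_i}S_j$ of \cite{ST}. The triangle $\Hom^\bullet(S_i,S_j)\otimes S_i\to S_j\to\TTT_{S_i}S_j$ shows that neither the category nor the span of the Mukai vectors changes.
\end{proof}

Let $V$ be the germ $\{f=0\}$, with maximal ideal $\mathfrak m$ and geometric genus $p_g$, and let $\Omega$ generate $\omega_V$. Choose a good resolution $Y\to V$ with reduced exceptional divisor $E$. Let $g$ be the sum of the genera of its components and $b$ the first Betti number of its dual graph. Then $\mu_0=2g+b$ and $\mu_++\mu_0=2p_g$ by \cite{D}. Recall that the Gorenstein log canonical surface singularities are the simple, simple elliptic and cusp singularities \cite[Chapter~4]{KM}.

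\begin{lemma}\label{plus}
If $V$ is not log canonical, then $\mu_+\ge2$. If $\mu_+=2$, then $b=0$ and all forms in $\mathfrak m\Omega$ have at most simple poles on $Y$.
\end{lemma}

\begin{proof}
The colength of $H^0(\omega_Y)$ in $\calO_V\Omega$ is $p_g$. Since $H^1(\omega_Y)=0$ and $h^0(\omega_E)=g+b$, the colength of $H^0(\omega_Y(E))$ is $\varepsilon=p_g-g-b$. Thus $\mu_+=2\varepsilon+b$. We have $\varepsilon=0$ exactly if $V$ is log canonical, and then $\mu_+\le1$. So $\mu_+=2$ forces $\varepsilon=1$ and $b=0$.
\end{proof}

\section{Embeddings into Mukai lattices}
Call a non-degenerate lattice $M$ \emph{obstructed} if, for some prime $\ell$, the anisotropic part of $M\otimes\QQ_\ell$ has the largest possible dimension, namely $4$. We write $[a_1,\dots,a_n]$ for a diagonal form and $\sim$ for Witt equivalence. Over $\QQ_\ell$ we have $8[1]\sim0$.

\begin{lemma}\label{embed}
Let $M$ be a non-degenerate lattice of signature $(a,b)$, and let $\Lambda$ be an indefinite unimodular lattice of signature $(a',b')$ with $a'\ge a$, $b'\ge b$ and $m:=\rk\Lambda-\rk M\ge2$. If $m=2$ and $M$ is obstructed, then $M_\QQ$ does not embed into $\Lambda_\QQ$. In all other cases $M$ embeds into $\Lambda$.
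\end{lemma}

\begin{proof}
By Witt cancellation, $M_\QQ$ embeds into $\Lambda_\QQ$ if and only if the anisotropic part of $\Lambda_\QQ\oplus M_\QQ(-1)$ has dimension at most $m$. By the Hasse-Minkowski theorem this can be checked at each place. At the real place it follows from the signatures. Over $\QQ_\ell$ we have $\Lambda\sim0$, and the anisotropic dimension of $M$ is at most $4$ and congruent to $m$ modulo $2$. This settles the rational question.

If $M\subset\Lambda_\QQ$, then $M$ lies in a maximal even lattice of $\Lambda_\QQ$. The maximal lattices form one genus \cite[91:2]{OM}. This is the genus of $\Lambda$, which consists of a single class.
\end{proof}

Let $\bar L$ be the quotient of $L$ by its radical.

\begin{proposition}\label{criterion}
Put $M=\bar L$. A distinguished basis of $f$ has a realization on a projective K3 surface if and only if the signature $(a,b)$ of $M$ satisfies $a\le2$, $b\le20$, and $M$ is not obstructed in case $(a,b)=(2,20)$. The same criterion with $M=\bar L\oplus U^{\mu_0}$ holds for faithful realizations.
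\end{proposition}

\begin{proof}
A realization gives an isometric homomorphism $L\to\calN(X)$, which embeds any complement of the radical. If it is injective, then the non-degenerate space $\calN(X)_\QQ$ contains $(\bar L\oplus U^{\mu_0})_\QQ$. So the conditions are necessary by Lemma~\ref{embed}.

Conversely, they allow us to embed $M$ into the unimodular lattice $\Lambda$ of signature $(4,20)$. Choose a primitive positive definite sublattice $T_0\subset M^\perp$ of rank two. By \cite{SI}, $T_0$ is the transcendental lattice of a projective K3 surface $X$. Its primitive embedding into $\Lambda$ is unique \cite[Theorem~1.14.4]{N}, so $M\subset T_0^\perp\cong\calN(X)$. This gives an isometric homomorphism $L\to\calN(X)$, injective in the second case.

Finally, every root of $\calN(X)$ is the Mukai vector of a spherical object. For positive rank this is Kuleshov's theorem \cite{Ku}. The other roots are reduced to this case by a twist in a line bundle and a shift.
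\end{proof}

Suppose that $M$ has signature $(2,20)$ and determinant $\Delta$, and is obstructed at $\ell$. The anisotropic quaternary form has square determinant, and an even unimodular $\ZZ_\ell$-lattice has anisotropic dimension at most $2$. Hence
\begin{equation}\label{test}
\ell^2\mid\Delta\qquad\text{and}\qquad -\Delta\text{ is a square in }\QQ_\ell.
\end{equation}
For $\ell=2$ this means $\Delta=4^jn$ with $j\ge1$ and $n\equiv7\bmod8$. For $\ell=3$ it means $\Delta=9^jn$ with $j\ge1$ and $n\equiv2\bmod3$. In particular, \eqref{test} fails for all $\ell$ if the odd part of $\Delta$ is $1$, $3$ or $5$.

The next statement is essentially in \cite{P}. We include a proof.

\begin{lemma}\label{cusp}
For a cusp $T_{p,q,r}$ with $p\le q\le r$ and $p+q+r=22$, the lattice $\bar L\oplus U$ is obstructed if and only if $(p,q,r)=(2,10,10)$.
\end{lemma}

\begin{proof}
The lattice $\bar L$ is that of the tree. Its determinant has the absolute value $\Delta=pqr-pq-qr-rp$, which takes the following values, ordered by $q$.
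\begin{center}
\begin{tabular}{cl@{\qquad}cl}
\toprule
$p$ & $\Delta$ & $p$ & $\Delta$\\
\midrule
2 & 11, 24, 35, 44, 51, 56, 59, 60 & 5 & 155, 179, 195, 203\\
3 & 39, 63, 83, 99, 111, 119, 123 & 6 & 204, 219, 224\\
4 & 96, 123, 144, 159, 168, 171 & 7 & 231\\
\bottomrule
\end{tabular}
\end{center}
Only $99$ with $\ell=3$ and $60$ with $\ell=2$ satisfy \eqref{test}. Splitting off the arms and using $A_{n-1}\sim n[-1]+[n]$, we get $\bar L\sim[1,1,p,q,r,\Delta/pqr]$ over $\QQ_\ell$.

For $(3,6,13)$ the plane $[3,6]$ is hyperbolic over $\QQ_3$. The other four entries are units, so there is no obstruction. For $(2,10,10)$ we have $[10,10]\cong[1,1]$, and $[2,30]$ is hyperbolic over $\QQ_2$. There remains $[1,1,1,1]$, which is anisotropic.
\end{proof}

\section{Blow-ups and discriminants}
We say that $f$ is of \emph{type $\Vs$} if its projectivized tangent cone consists of a double line and another line, and the singularities of the blow-up of $V$ are an $A_8$ at the intersection of the lines and three $A_1$. The name is the one in Arnold's list \cite{A}. An example is $yz^2+y^4+x^3y+x^6z$. All singular points of its blow-up lie in the chart with the equation $y(z^2+x+xy^3)+x^4z=0$, at $x=z=y(1+y^3)=0$.

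\begin{proposition}\label{exception}
A singularity of type $\Vs$ has signature $(2,0,20)$, and its Milnor lattice is obstructed. For every other singularity with $\mu_+=2$ and $\mu_-=20$, the lattice $\bar L$ is not obstructed.
\end{proposition}

The proof occupies this section. Assume $\mu_+=2$ and $\mu_-=20$.

\begin{lemma}\label{wild}
None of the following occurs:
\begin{itemize}
\item[(1)] $f$ has multiplicity at least $4$;
\item[(2)] $f$ has multiplicity $3$, $z^2$ divides its cubic part, and $z$ divides its quartic part;
\item[(3)] $f=z^2+\varphi(x,y)$, where $\varphi$ has multiplicity at least $6$.
\end{itemize}
\end{lemma}

\begin{proof}
In case $(\nu)$, the function $f$ has order at least $\nu+3$ for the weights $(1,1,\nu)$. Let $f_0$ be its part of degree $\nu+3$. If $f_0$ has an isolated singularity, then $(\mu,g)$ is $(27,3)$, $(24,2)$ or $(25,2)$. Such a singularity is not log canonical, so it has $\mu_+\ge2$ and $\mu_-\le19$.

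Otherwise $f_0$ is a limit of forms which define an irreducible curve with a node at a smooth point of $\PP(1,1,\nu)$. This is clear unless $\nu=2$ and $f_0=z^2l+zg_3+g_5$ has $l=0$. In that case note that the discriminant of the binary sextic $g_3^2-4lg_5$ defines a hypersurface containing the codimension two locus $l=0$. Its points with $l\ne0$ give curves which are singular away from $(0:0:1)$.

So $f$ deforms to a singularity $f'$ with $b>0$, which deforms further to one with isolated leading part. Then $\mu_+(f')=2$, contrary to Lemma~\ref{plus}.
\end{proof}

Since $f$ is not simple, we can choose the equation of $V$ in one of the following ways.
\begin{center}
\begin{tabular}{clc}
\toprule
$d$ & equation & weights\\
\midrule
1 & $z^2+y^3+x^4\varphi_1(x)y+x^6\varphi_2(x)$ & $(1,2,3)$\\
2 & $z^2+\varphi(x,y)$, $\varphi$ of multiplicity $4$ or $5$ & $(1,1,2)$\\
3 & multiplicity $3$ & $(1,1,1)$\\
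\bottomrule
\end{tabular}
\end{center}
Let $V'\to V$ be the weighted blow-up, familiar from the work of Laufer and Reid on elliptic singularities \cite[\S4.4]{KM}. The surface $V'$ is a hypersurface in the smooth part of the blown-up space. Its exceptional curve $C$ is a Cartier divisor of arithmetic genus one with $C^2=-d$, and the divisor of $\Omega$ is $-C$. By Lemma~\ref{wild}, $V'$ is generically smooth along any multiple component of $C$, so $V'$ is normal. The curve $C$ is not smooth, because $V$ is not simple elliptic. Hence its components are rational.

At a singular point $P$ of $V'$, some coordinate of weight one is a local equation of $C$. Its product with $\Omega$ generates $\omega_{V'}$. By Lemma~\ref{plus}, $P$ is log canonical and not a cusp. If $P$ is simple, let $\rho_P$ and $\Delta_P$ be the rank and the absolute determinant of its root lattice. Otherwise $P$ is simple elliptic of degree $e\le3$, that is, of type $\widetilde E_{9-e}$, and we put $\rho_P=9-e$ and $\Delta_P=e$.

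Let $Y\to V'$ be the minimal resolution. Let $s$ be the number of exceptional curves of $Y\to V$ and $R$ their intersection form. There are $g$ simple elliptic points, $p_g=1+g$, and $K_Y^2=-d-\sum e$. Laufer's formula \cite{L} reads $\mu=12p_g+K_Y^2+s-2g$. If $C$ has $r$ components, it gives
\begin{equation}\label{rank}
\mu_-=10-d+r+\sum_P\rho_P.
\end{equation}
The torsion of the first homology of the link is both the discriminant group of $\bar L$ and the cokernel of $R$. Hence $\Delta:=\det\bar L=|\det R|$.

\bigskip\noindent
\textbf{The reduced case.}
Let $C$ be reduced. Since $b=0$, it is not nodal, so it has only one singular point $P$. We have $r\le d$, so $\rho_P\ge10$ and $P$ is simple. Therefore $Z=-K_Y$ is the pull-back of $C$, and $s=10+d$. The numbers $k_i=K_Y\cdot E_i\ge0$ have the sum $d$. They are non-zero only on the strict transforms of the components of $C$, which have multiplicity one in $Z$.

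Add $k_i$ to the $i$-th diagonal entry of $R$. The new form has the positive null vector $Z$ and even diagonal. So it is negative semi-definite with diagonal entries $-2$, and its graph is an extended Dynkin diagram. As $s\ge11$ and $b=0$, this is $\widetilde D_{n+4}$ with $n=5+d$.

Thus the exceptional curves form a chain of $n+1$ curves of square $-2$ and four ends of squares $-a_i$, where $\sum(a_i-2)=d$. Let $a_1,a_2$ belong to one side and $a_3,a_4$ to the other. With $\tau=1-1/a_1-1/a_2$ and $\tau'=1-1/a_3-1/a_4$, eliminating the ends gives
\begin{equation}\label{chain}
\Delta=a_1a_2a_3a_4(\tau+\tau'+n\tau\tau').
\end{equation}
The values are in Table~\ref{TabRed}. None of them satisfies \eqref{test}.

\begin{table}[h]
\centering
\begin{tabular}{c*{8}{c}}
\toprule
$a_1,a_2$ & 3,2 & 4,2 & 3,3 & 3,2 & 5,2 & 4,3 & 4,2 & 3,3\\
$a_3,a_4$ & 2,2 & 2,2 & 2,2 & 3,2 & 2,2 & 2,2 & 3,2 & 3,2\\
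\midrule
$\Delta$ & 4 & 8 & 12 & 19 & 12 & 20 & 36 & 51\\
\bottomrule
\end{tabular}
\caption{Discriminants for reduced $C$}\label{TabRed}
\end{table}

\noindent
\textbf{Points on a multiple component.}
Now $C$ is $2C_1$ with $d=2$, or $3C_1$ or $2C_1+C_2$ with $d=3$. The $C_i$ are smooth rational curves with $C\cdot C_i=-1$. Let $P\in C_i$ be a singular point of $V'$. As $C_i$ is smooth, its strict transform $E_i$ has intersection number one with the fundamental cycle of $P$. If $P$ is simple, then $E_i$ determines a minuscule fundamental weight $\omega_i$, which is not in the root lattice. We write $(\,,)$ for the positive definite form on weights and put $\lambda_i(P)=(\omega_i,\omega_i)$. If $P$ is simple elliptic, we put $\lambda_i(P)=1+1/e$.

By adjunction, $E_i^2+3$ is the number of simple elliptic points on $C_i$. Hence the rational intersection numbers on $V'$ satisfy
\begin{equation}\label{local}
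C_i^2=-3+\sum_{P\in C_i}\lambda_i(P),\qquad \Delta=|\det(C_i\cdot C_j)|\prod_P\Delta_P.
\end{equation}
Suppose that $C=mC_1$ near $P$. Since $C$ is Cartier, $m\omega_1$ is in the root lattice, or $e$ divides $m$. For $m=3$ this leaves $A_{3j-1}$ with $\lambda_1=2j/3$, the types $E_6$ and $\widetilde E_6$ with $\lambda_1=4/3$, and $\widetilde E_8$ with $\lambda_1=2$. For $m=2$ the number $k_P=2\lambda_1(P)$ is an integer, and the cases with $k_P\le5$ are in Table~\ref{TabDouble}.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
$k_P$ & 1 & 2 & 3 & 4 & 5\\
\midrule
$P$ & $A_1$ & $D_j$, $j\ge3$ & $A_5,D_6,E_7,\widetilde E_7$ & $A_7,D_8,\widetilde E_8$ & $A_9,D_{10}$\\
\bottomrule
\end{tabular}
\caption{Singular points on a double component ($D_3=A_3$)}\label{TabDouble}
\end{table}

\noindent
\textbf{One component.}
If $C=3C_1$, then $C_1^2=-1/3$, $\sum\lambda_1(P)=8/3$ and $\sum\rho_P=12$. Always $\rho_P\le\frac92\lambda_1(P)$, with equality only for $E_6$ and $\widetilde E_6$. So there are two such points and $\Delta=3$. If $C=2C_1$, then $C_1^2=-1/2$ and $\sum k_P=5$. By Table~\ref{TabDouble}, the odd part of $\Delta$ is $1$, $3$ or $5$. There is no obstruction in either case.

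\bigskip\noindent
\textbf{Two components.}
Let $C=2C_1+C_2$, let $P_0$ be the intersection point, and put $c=C_1\cdot C_2>0$. Then $C_1^2=-(1+c)/2$ and $C_2^2=-1-2c$, and $\det(C_i\cdot C_j)=(1+3c)/2$. The surface $V'$ is smooth along $C_2\setminus P_0$. So \eqref{rank} and \eqref{local} give
\[ \lambda_2(P_0)=2-2c,\qquad \kappa:=\sum_{P\ne P_0}k_P=5-c-2\lambda_1(P_0),\qquad \sum_P\rho_P=11, \]
and $\Delta=\Delta_0\prod_{P\ne P_0}\Delta_P$ with $\Delta_0=\Delta_{P_0}(1+3c)/2$.

If $P_0$ is smooth, then $c=1$, $\kappa=4$ and $\Delta_0=2$. If $P_0$ is simple elliptic, then $e\mid3$ and $c>0$ force $e=3$, $c=1/3$, $\kappa=2$ and $\Delta_0=3$.

Let $P_0$ be simple. Since $c<1$, the curves $E_1$ and $E_2$ are disjoint and $c=(\omega_1,\omega_2)$. The weight $2\omega_1+\omega_2$ is in the root lattice, so $\omega_1$ has order at least $3$ in the discriminant group. The type $E_6$ would give $\omega_1=\omega_2$ and $c=4/3$, which is impossible. The type $D_n$ with odd $n\ge5$ gives a spinor weight $\omega_1$ and the vector weight $\omega_2$, hence $c=1/2$, $\kappa=(9-n)/2\le2$ and $\Delta_0=5$. In all cases so far, the odd part of $\Delta$ is $1$, $3$ or $5$.

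There remains the type $A_{n-1}$. Let $E_1$ and $E_2$ meet the $i$-th and the $j$-th curve of the chain. After reversing the chain if necessary, $2i+j=n$. The product of the $i$-th and the $j$-th fundamental weight is $\min(i,j)-ij/n$. So the equations above become
\[ \min(i,j)=1,\qquad \kappa=4-i,\qquad \sum_{P\ne P_0}\rho_P=12-n,\qquad \Delta_0=(4n-3ij)/2. \]
The values $i=3,4$ are excluded by Table~\ref{TabDouble}. The solutions for $i=1,2$ are in Table~\ref{TabA}.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\toprule
$i$ & 2 & 1 & 1 & 1 & 1 & 1\\
$n$ & 5 & 9 & $11-t$ & 7 & 6 & 5\\
other points & $D_7$ & $3A_1$ & $A_1+D_t$, $3\le t\le8$ & $A_5$ & $D_6$ & $E_7$ or $\widetilde E_7$\\
\midrule
$\Delta$ & 28 & 60 & $4(17-t)$ & 39 & 24 & 11\\
\bottomrule
\end{tabular}
\caption{Discriminants for $P_0$ of type $A_{n-1}$}\label{TabA}
\end{table}

Only $28$ and $60$ satisfy \eqref{test}, both with $\ell=2$. In these two cases the link is a rational homology sphere and $R$ has rank $13$. Glue the Milnor fibre to the resolution with reversed orientation. The resulting closed $4$-manifold has a unimodular form of signature $-18+13$, which is rationally $L\oplus R(-1)$. Hence $L\sim R+5[-1]$ over $\QQ$. The span of $C_1$ and $C_2$ contains $C$, so it is $[-3,-(1+3c)/6]$.

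For $\Delta=28$ we have $c=3/5$. With $A_4\sim5[-1]+[5]$ and $D_7\sim7[-1]$ we find $L\sim[-1,5,-3,-105]$ over $\QQ_2$. This is isotropic, since $105$ is a square and $5=1+4$.

For $\Delta=60$ we have $c=2/9$. With $A_8\sim8[-1]$ and $[-2,-2]\cong[-1,-1]$ we find
\[ L\sim[1,-2,-3,-10]\cong[1,-2,-3,6]\quad\text{over }\QQ_2, \]
because $-15$ is a square. This is the norm form of the quaternion algebra $(2,3)$. The Hilbert symbol $(2,3)_2$ is $-1$, so $L$ is obstructed.

The last case is the type $\Vs$. Conversely, for that type $V'$ has only simple singularities, so that $\mathfrak m\Omega$ is regular on $Y$ and $p_g=1$. The exceptional set is a tree of rational curves, so $\mu_0=0$ and $\mu_+=2$. Then \eqref{rank} gives $\mu_-=20$. This proves Proposition~\ref{exception}. \qed

\section{Bases of line bundles}
Proposition~\ref{criterion} gives no control over the category $\calT$. To gain it, we transform a distinguished basis into Mukai vectors of line bundles. The tool is the Eichler transformation
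\[ \psi(e,x)y=y+\la y,e\ra x-\la y,x\ra e-\tfrac12\la x,x\ra\la y,e\ra e \]
for isotropic $e$ and $x\perp e$. Its use for monodromy groups is due to Ebeling \cite{E1}. It is additive in $x$ and satisfies $\gamma\psi(e,x)\gamma^{-1}=\psi(\gamma e,\gamma x)$. For a root $x$ one has $\psi(e,x)=s_{x+e}s_x$.

\begin{proposition}\label{basis}
Let $B$ be a basis of roots of a lattice $L$, all conjugate under its reflection group. Assume that its diagram contains one of the diagrams \eqref{three} as a full subdiagram. Then we can write $L=\widetilde N$ and $N=(\ZZ F+\ZZ F')\oplus N_0$ with $F^2=F'^2=0$ and $F\cdot F'=1$, and find a basis $D_1,\dots,D_k$ of $N_0$, such that $B$ is equivalent to
\[ v_0,\ v_F,\ v_{F'},\ v_{F+F'},\ v_{D_1},\dots,v_{D_{k-1}},\ v_A \]
for every $A\in D_k+N'$. Here $N'$ is the span of $F,F',D_1,\dots,D_{k-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} In the subdiagram, $u=\alpha'-\alpha$ is isotropic and orthogonal to the tree. Choose the sign of the last vertex $v_0$ such that $\la v_0,u\ra=-1$. These two vectors span a copy of $U$. Let $N$ be its orthogonal complement, and identify $L$ with $\widetilde N$ by $u=(0,0,1)$ and $v_0=(1,0,1)$.

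The tree lies in $N$. Let $\sigma$ be the end of its longest arm and $\eta$ the neighbour of $\sigma$. The remaining vertices form a diagram $E_6$, $E_7$ or $E_8$, which contains $\alpha$ and a neighbour $\beta$. If $\theta$ is its highest root, then $F=\eta+\theta$ and $F'=F+\sigma$ are isotropic and orthogonal to this root system, and $F\cdot F'=1$.

The reflections in $v_0$, in $\alpha'$ and in this root system fix $F$. Under them $-\theta$ is conjugate to $v_0$, through the simple edges joining $\beta$, $\alpha'$ and $v_0$. So a move replaces $\eta=F-\theta$ by $F+v_0=v_F$. Reflecting $\sigma$ in $v_F$ replaces it by $v_{F'}$.

\emph{Step 2.} The group generated by the reflections in $v_0,v_F,v_{F'},\alpha',\beta$ contains $\psi(F,v_0)$ and $\psi(F',v_0)$. By conjugation it contains $\psi(F,x)$ and $\psi(F',x)$ for $x=\alpha',\beta$. Hence we may replace $\alpha$ by
\[ \psi(F,v_0+\alpha')\,\psi(F',\beta)(-\alpha)=\psi(F,v_0+\alpha')(F'-\alpha)=v_{F+F'}. \]
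Next replace $\alpha'$ by $-s_{v_0}\alpha'=v_{-\alpha}$, and $\beta$ by $-s_{v_{-\alpha}}\beta=v_{-\alpha-\beta}$. Put $D_1=-\alpha$ and $D_2=-\alpha-\beta$.

The six vectors obtained will not be moved again. They generate the same reflection group as $v_0,v_F,v_{F'},\alpha,\alpha',\beta$. So this group contains the four transformations $\psi(e,x)$ with $e\in\{F,F'\}$ and $x\in\{u,v_0-u\}$. Let $H$ be the group which these generate. To $y=(r,aF+a'F'+D,s)$ with $D\in N_0$ attach the matrix $\left(\begin{smallmatrix}r&a\\a'&s\end{smallmatrix}\right)$. The four transformations fix $D$ and act by the elementary row and column operations. Thus $H$ acts as $\mathrm{SL}_2(\ZZ)\times\mathrm{SL}_2(\ZZ)$.

\emph{Step 3.} Let $n(y)\ge0$ be the greatest common divisor of the matrix entries. It equals $1$ for the six vectors. Suppose that a prime $\ell$ divides $n(\delta)$ for some basis vector. Then there are basis vectors $\delta,\delta'$ with
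\[ \ell\mid n(\delta),\qquad \ell\nmid n(\delta'),\qquad \ell\nmid\la\delta,\delta'\ra. \]
Indeed, otherwise the basis vectors with $\ell\nmid n$ would span a proper subspace of $L/\ell L$ invariant under the reflection group. This is impossible, as all basis vectors are conjugate.

Move $\delta$ by $H$ so that its matrix is diagonal, and choose $\gamma\in H$ such that the matrix of $\gamma\delta'$ is anti-diagonal. Since $\ell\mid n(\delta)$, the number $c=\la\delta,\gamma\delta'\ra$ is still prime to $\ell$. Replace $\delta$ by $\gamma s_{\delta'}\gamma^{-1}\delta=\delta+c\gamma\delta'$. This changes $n(\delta)$ into its positive proper divisor $\gcd(n(\delta),c\,n(\delta'))$.

After finitely many steps, $n=1$ on the whole basis. By $H$ we can then bring each of the remaining vectors into the form $v_{D_i}$ with $D_i\in N_0$, $3\le i\le k$. The first four vectors span $N_0^\perp$, so the $D_i$ form a basis of $N_0$. Note that $k\ge6$.

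\emph{Step 4.} Let $G\supset H$ be generated by the reflections in all basis vectors except $v_{D_k}$. For $i<k$, the $H$-orbit of $v_{D_i}$ contains a root $x=(0,F+a'F'+D_i,0)$, and also $\psi(F',u)x=x+u$. So $\psi(u,x)\in G$. Moreover $\psi(u,e)=\psi(e,u)^{-1}\in H$ for $e=F,F'$. Thus $\psi(u,D)\in G$ for all $D\in N'$, and $\psi(u,D)v_{D_k}=v_{D_k-D}$.
\end{proof}

\section{Categories on K3 surfaces}
Let $f$ have $\mu_+=2$ and $\mu_0=0$, and write $L=\widetilde N$ as in Proposition~\ref{basis}. Suppose that $N$ is embedded with finite index into the Picard lattice of a projective K3 surface $X$. We use \cite[Chapters~2 and~8]{H} for linear systems and for the Weyl group $W$ of $X$. A triangulated subcategory is \emph{dense} if it split-generates $D^b(X)$. On a smooth projective variety, the powers of an ample line bundle split-generate the derived category \cite{O}.

\begin{lemma}\label{dense}
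After composing the embedding with an element of $\pm W$, there is $A\in D_k+N'$ such that $\calO$, $\calO(F)$, $\calO(F')$, $\calO(F+F')$ and $\calO(A)$ split-generate $D^b(X)$.
\end{lemma}

\begin{proof}
Put $h=2F+F'$. Let $M\supset N_0$ be the orthogonal complement of $F,F'$ in $\Pic X$; it is negative definite. A root $aF+a'F'+m$ with $m\in M$ has $aa'\ge-1$, and its product with $h$ is $a+2a'$. So the roots orthogonal to $h$ are the finitely many roots of $M$. Choose $A_0\in D_k+\ZZ D_1+\dots+\ZZ D_{k-1}$ orthogonal to none of them. For $n\ge n_0$ the classes $A_0+nh$ lie in one chamber, whose closure contains $h$. Using $\pm W$ we make this chamber the ample cone.

Put $A=A_0+(n_0+1)h$. Then $A\cdot E\ge2$ for every irreducible curve $E$ with $E^2=0$. By Saint-Donat's theorem, $|A|$ has no base points and contains a smooth irreducible curve.

An effective root has $a+2a'\ge0$ and $aa'\ge-1$, hence $a'\ge0$. So $F$ is nef and defines an elliptic fibration. The root $\sigma=F'-F$ has $\sigma\cdot h=\sigma\cdot F=1$. It is therefore effective and contains a section, of class $aF+F'+m$ say. From $2a+m^2=-2$ and $a+2\le\sigma\cdot h$ we get $a=-1$ and $m=0$. So $\sigma$ is itself a section.

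Let $\calC$ be the thick subcategory generated by the five line bundles, and let $I=\{D\mid\calO(D)\in\calC\}$. The Euler sequence of the base $\PP^1$ shows that $I$ contains $\ZZ F$ and $\sigma+\ZZ F$.

Now let $\Gamma$ be a smooth irreducible curve and $D$ a divisor with $D\cdot\Gamma>0$, such that $I$ contains $\ZZ D$ and $\Gamma+\ZZ D$. Then $\calC$ contains all $\calO_\Gamma(\Gamma+nD)$. These split-generate $D^b(\Gamma)$, so $\calC$ contains all line bundles on $\Gamma$, and $I+\ZZ\Gamma=I$. Apply this successively to $(\Gamma,D)=(\sigma,F)$, $(F,\sigma)$ and $(A,h)$. We obtain $\ZZ A\subset I$, hence $\calC=D^b(X)$.
\end{proof}

Let $\calT_N\subset D^b(X)$ be generated by the line bundles $\calO(D)$ with $D\in N$. It is dense, since $N$ contains an ample class.

\begin{proposition}\label{category}
Every distinguished basis of $f$ has a realization which generates $\calT_N$. If $N$ is spanned by classes of smooth rational curves, then $\calT_N$ is also generated by $\calO_X$ and the line bundles on these curves.
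\end{proposition}

\begin{proof}
By Beauville and Voisin \cite{BV}, all points on rational curves have the same class $c_X$ in the Chow group, and products of divisors lie in $\ZZ c_X$. Hence
\[ K_N=\{\xi\in K(X)\mid c_1(\xi)\in N,\ c_2(\xi)\in\ZZ c_X\} \]
is a subgroup, which the Mukai vector maps isomorphically onto $\widetilde N$. By Thomason \cite[Theorem~2.1]{T}, a dense subcategory is determined by its subgroup of $K(X)$. For $\calT_N$ this subgroup is $K_N$.

Let $\pm\vartheta$ with $\vartheta\in W$ be given by Lemma~\ref{dense}. The line bundles corresponding to the basis of Proposition~\ref{basis} generate a dense subcategory with subgroup $K_{\vartheta N}$. For a smooth rational curve $\Gamma$, the twist in $\calO_\Gamma(-1)$ lifts the reflection $s_\Gamma$ and preserves the condition on $c_2$. So a product of such twists carries this subcategory to $\calT_N$. Lemma~\ref{moves} gives the first claim.

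The category in the second claim contains $\calT_N$, by the sequences $0\to\calO(D-\Gamma)\to\calO(D)\to\calO_\Gamma(D)\to0$. Its classes lie in $K_N$, so it equals $\calT_N$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $f(x,y,z)$ have an isolated singularity, and let $B$ be any distinguished basis of vanishing cycles.
\begin{itemize}
\item[{\rm(i)}] $B$ has a realization on a projective K3 surface if and only if $\mu_+\le2$, $\mu_-\le20$ and $f$ is not of type $\Vs$.
\item[{\rm(ii)}] $B$ has a faithful realization on a projective K3 surface if and only if $\mu_++\mu_0\le2$, $\mu_-+\mu_0\le20$ and $f$ is not of type $\Vs$ or $T_{2,10,10}$. For such a realization, $(K(\calT),-\chi)$ is the Milnor lattice.
\item[{\rm(iii)}] If $\mu_+=2$, $\mu_0=0$ and a realization exists, then there is one which generates a category $\calT_N$. In particular, it split-generates $D^b(X)$.
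\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions~\ref{criterion} and~\ref{exception}. For (ii), the lattice $\bar L\oplus U^{\mu_0}$ has signature $(2,20)$ only if $L$ has signature $(2,0,20)$, $(1,1,19)$ or $(0,2,18)$. The first case is covered by Proposition~\ref{exception}. By Lemma~\ref{plus}, the second is that of the cusps in Lemma~\ref{cusp}, and the third does not occur.

In (iii), the lattice $N$ has signature $(1,\mu-3)$ with $\mu\le22$, and it is not obstructed if $\mu=22$. By Lemma~\ref{embed} it embeds into the K3 lattice. By the surjectivity of the period map, its saturation is the Picard lattice of a projective K3 surface. Now apply Proposition~\ref{category}.
\end{proof}

\begin{theorem}\label{bimodal}
The diagram of a bimodal singularity has a realization on a projective K3 surface if and only if $\mu\le22$. In this case there are a K3 surface $X$ and a dense subcategory $\calT\subset D^b(X)$, generated by $\calO_X$ and line bundles on smooth rational curves, such that $(K(\calT),-\chi)$ is the Milnor lattice and every distinguished basis is realized by a system of generators of $\calT$.
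\end{theorem}

Besides the 20 classes of \cite{EP2}, this applies to $J_{3,p}$ for $1\le p\le6$, to $Z_{1,p}$, $W_{1,p}$, $W^\#_{1,p}$ for $1\le p\le7$, and to $Q_{2,p}$, $S_{1,p}$, $S^\#_{1,p}$, $U_{1,p}$ for $1\le p\le8$.

\begin{proof}
A bimodal singularity has $p_g=1$. Its resolution graph is that of a Kodaira fibre $\mathrm I_n^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$, with the self-intersections of the ends lowered by at most $3$ in total \cite{EW}. So $\mu_0=0$, $\mu_+=2$, and the type is not $\Vs$. This gives the first claim. For the second we need an embedding $N\subset\Pic X$ of finite index whose image is spanned by smooth rational curves.

The lattice $N$ is spanned by the roots $\alpha$, $F-\alpha$ and $F'+D-(1+D^2/2)F$ with $D\in N_0$. Hence it suffices to embed $N$ primitively into the K3 lattice and to take $\Pic X=N$. Let $G$ be the discriminant group of $N$. By \cite[Theorem~1.12.2]{N}, a primitive embedding exists if each $\ell$-part $G_\ell$ needs fewer than $24-\mu$ generators. For $\ell=2$, exactly $24-\mu$ generators are also allowed in two situations: the form on $G_2$ splits off a summand of order two; or it is the form of $D_4$ and $|G|=12$.

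The group $G$ is the cokernel of the intersection form of a tree. For a tree with $t\ge2$ ends such a cokernel is generated by $t-1$ of the ends. Here $t\le4$, which settles $\mu\le20$.

If $\mu\ge21$, the type is $\mathrm I_n^*$. Over $\ZZ_\ell$ we can split off the ends with $\ell\nmid a_i$. So $G_\ell$ needs three generators only if $\ell=2$ and the $a_i$ are $4,2,2,2$. Then $|G|=8$ by \eqref{chain}, and a form on $(\ZZ/2)^3$ splits off a summand of order two. This settles $\mu=21$.

For $\mu=22$ the order $|G|$ is in Table~\ref{TabRed}. The odd part of $G$ is cyclic; for $|G|=36$ this holds because a chain remains over $\ZZ_3$. The minimal number of generators of $G_2$ is even, like the rank. So $G_2$ is $0$, $(\ZZ/2)^2$ or $\ZZ/2\oplus\ZZ/4$. Suppose that $G_2\neq0$ and no summand of order two splits off. Then $G_2$ carries the form of $D_4$ or of $D_{16}$. By Milgram's formula the odd part has signature $2$ modulo $4$, so its order is $3$ modulo $4$, and $|G|=12$. In the case of $D_4$ we are done.

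In the case of $D_{16}$, Milgram's formula shows that $G_3$ carries the form of $A_2$. Thus $N\cong U\oplus D_{16}\oplus A_2$ by \cite[Corollary~1.13.3]{N}. Let $D_{16}^+$ be the unimodular overlattice of $D_{16}$. Then $U\oplus D_{16}^+\oplus A_2$ has a cyclic discriminant group, so it is the Picard lattice of an elliptic K3 surface. The zero section and the fibre components span $U\oplus D_{16}\oplus A_2$.
\end{proof}

\begin{remark}
As in \cite{EP2}, for a faithful realization the functor $\TTT_{S_1}\circ\dots\circ\TTT_{S_\mu}$ induces the Coxeter element, that is, the monodromy operator, on $K(\calT)=L$.

One question is left open. If $f$ satisfies (i) but not (ii) of Theorem~\ref{main}, then $L$ is degenerate and the Mukai vectors of every realization are dependent. We do not know whether the classes $[S_i]$ can nevertheless be independent in $K(\calT)$.
\end{remark}

\section{Surfaces with an elliptic point}
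Now let $X$ be a normal projective surface with $\omega_X\cong\calO_X$ and $H^1(\calO_X)=0$, and let $\pi\colon Y\to X$ be a resolution. The category of perfect complexes on $X$ is 2-Calabi-Yau, and line bundles are spherical. Since $K_Y$ is supported on exceptional curves, a perfect complex $S$ has $\chi(S)=2\rk S+\mathrm{ch}_2(\pi^*S)$. So $v(S)=(\rk S,c_1(\pi^*S),\chi(S)-\rk S)$, with $c_1$ taken modulo numerical equivalence, again satisfies $\la v(S),v(S')\ra=-\chi(S,S')$. We define realizations by perfect complexes as before. Lemma~\ref{moves} holds with the same proof.

\begin{lemma}\label{elliptic}
Every lattice $N$ of signature $(1,m)$ embeds isometrically into $\Pic X$ for such a surface $X$ whose only singularity is a simple elliptic point.
\end{lemma}

\begin{proof}
Let $E\subset\PP^2$ be a smooth cubic with a flex $o$. Blow up $n\ge10$ times, each time the point over $o$ on the strict transform of $E$, which we still call $E$. On the resulting surface $Y$ we have $K_Y=-E$, $E^2=9-n$, and $\calO(D)|_E\cong\calO_E((D\cdot E)o)$ for every divisor $D$. Let $\pi\colon Y\to X$ be the analytic contraction of $E$.

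If $D\cdot E=0$, then $\calO(D)$ is trivial on $E$. A trivializing section extends to all infinitesimal neighbourhoods, because $H^1(\calO_E(-jE))=0$ for $j\ge1$. By the theorem on formal functions, $\calO(D)$ descends to $X$. For ample $A$, the divisor $(n-9)A+(A\cdot E)E$ descends to an ample one by the Nakai-Moishezon criterion, so $X$ is projective. The 2-form with divisor $-E$ trivializes $\omega_X$, and $H^1(\calO_X)\subset H^1(\calO_Y)=0$.

The lattice $E^\perp\subset\Pic X$ is even of signature $(1,n-1)$, with cyclic discriminant group. For $n=8j+4$ it contains $U\oplus E_8^j$ by \cite[Corollary~1.13.5]{N}. For large $j$ this contains $N$ by Lemma~\ref{embed}.
\end{proof}

\begin{theorem}\label{singular}
A distinguished basis of $f$ has a realization on some normal projective surface with $\omega_X\cong\calO_X$ and $H^1(\calO_X)=0$ if and only if $\mu_+\le2$. It has a faithful one if and only if $\mu_++\mu_0\le2$, that is, $p_g\le1$. In particular, for every bimodal singularity there is a category $\calT$, generated by line bundles on such a surface, whose Grothendieck group is the Milnor lattice and in which every distinguished basis is realized by a system of generators.
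\end{theorem}

\begin{proof}
By the Hodge index theorem on $Y$, the Mukai vectors lie in a non-degenerate space with two positive squares. So the conditions are necessary.

Let $\mu_+=2$. Then Proposition~\ref{basis} applies, and the quotient of $N$ by its radical is hyperbolic. Embed this quotient into $\Pic X$ by Lemma~\ref{elliptic}. The basis of Proposition~\ref{basis} is now realized by line bundles, and Lemma~\ref{moves} gives a realization of any distinguished basis which generates the same category. It is faithful if $\mu_0=0$.

If $\mu_+\le1$, then $f$ is simple, simple elliptic or a cusp. So it has a diagram which is a full subdiagram of $\widehat T(p,q,r)$ for large $p,q,r$. The lattice of $\widehat T(p,q,r)$ is non-degenerate with two positive squares, and its vertices are conjugate because they are connected by simple edges. The previous argument therefore realizes this diagram faithfully, and we pass to a subcollection.
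\end{proof}

\end{document}
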